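# Constraining all scalar field potentials at once in Lyra's geometry with recent acoustic scale data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a canonical scalar field in a flat FRW universe with Lyra's geometry, leaving both the potential and the displacement field arbitrary. We prove that the predicted acoustic distances form a convex cone, even when the matter density is free. The fit over all potentials therefore has a unique optimal prediction. We also give necessary and sufficient conditions for a finite set of distances to be attainable, and a finite sign test for a linear bound to hold for every potential. We apply these results to DESI DR2, including the Lyα full-shape measurement, and to a compressed CMB likelihood. The lowest $\chi^2$ of the whole class lies between 14.80 and 14.87, while ΛCDM reaches 16.03, so no potential gains as much as 1.3. At 95% confidence, every potential obeys $H_0<69.2$ km/s/Mpc, $\Omega_{m0}>0.294$ and $q_0>-0.56$. The error in the limit on $H_0r_d$ exceeds the ΛCDM error by less than one per cent. All results also hold for quintessence in general relativity.

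*Keywords:* Lyra geometry; quintessence; convexity; baryon acoustic oscillations.

## 1. Introduction

General relativity describes gravity through Riemannian geometry, and wider geometries were proposed soon after it appeared. In Weyl's version [1], lengths change under transport in a path-dependent way. Lyra [2] avoided this by introducing a gauge function, and Sen [3] obtained field equations containing a displacement vector. Halford [4] used them in cosmology. A time-like displacement vector has the pressure of a stiff fluid, and its dynamics together with a scalar field have been studied in Refs. [5,6]. Bhardwaj et al. [7] gave the scalar field the hybrid density $\rho_\phi\propto(1+z)^\alpha e^{nz}$. They obtained $H_0=71.15\pm0.26$ km/s/Mpc, $\Omega_{m0}=0.2625\pm0.0024$ and $q_0\simeq-0.625$.

The acceleration discovered with supernovae [8] is now mapped precisely by baryon acoustic oscillations (BAO). DESI data combined with the cosmic microwave background (CMB) prefer an evolving equation of state to a cosmological constant at $2.7\sigma$ [9,10]. Weiner [11] traced the CMB's part in this preference to an excess in the distance travelled during the matter era.

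A scalar field is the simplest evolving candidate, and many potentials and binned densities have been fitted to these data [12–14]. Within chosen families, non-phantom dark energy lowers $H_0$ [15] and does not relax the limits on neutrino masses [16]. Such fits do not determine what an untried potential could achieve.

Statements about all potentials follow from the energy conditions [17], and shape restrictions of this kind have been tested with supernovae [18]. The closest work is that of Lewis and Chamberlain [19]. For fixed early-universe parameters, they derived inequalities between BAO distances and their ΛCDM values, and showed that DESI deviates mainly in forbidden directions. They noted that lying outside their excluded regions is necessary but not sufficient. Their fit under the null energy condition used a two-parameter model.

Here we solve the fitting problem for the whole class, with the matter density free. To our knowledge, the convexity of this problem, the sign test and the resulting bounds are new. Section 2 derives the structure of the solutions. Section 3 describes the data and the method, and Section 4 gives the constraints. Section 5 concludes. All numbers come from hand quadrature and arithmetic that can be checked from the tables.

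## 2. Field equations and their solution

Take a flat, expanding FRW metric, the displacement vector $(\beta(t),0,0,0)$, and $8\pi G=c=1$. With radiation included, the field equations of Ref. [7] are

$$3H^2=\rho_m+\rho_r+\rho_d,\qquad -2\dot H=\rho_m+\tfrac43\rho_r+2K, \tag{1}$$

where

$$K=\tfrac12\dot\phi^2+\tfrac34\beta^2,\qquad \rho_d=K+V(\phi).$$

Matter and radiation are separately conserved. Put $x=1+z$. Differentiating the first equation and using the second gives

$$x\,\frac{d\rho_d}{dz}=6K\ge0, \tag{2}$$

which can also be written as

$$\dot\phi\,(\ddot\phi+3H\dot\phi+V')+\tfrac32\beta\,(\dot\beta+3H\beta)=0. \tag{3}$$

Thus $\rho_d$ never decreases with redshift. Since $V=\rho_d-K$, the potential is non-negative exactly when $\rho_d/x^6$ is non-increasing.

If the Klein–Gordon equation holds, Eq. (3) forces $\beta^2\propto x^6$. The law $\beta^2\propto x^{2k}$ with $k=0.38$ in Ref. [7] therefore needs energy exchange between $\phi$ and $\beta$, which we allow. Even then, the central values of that fit give

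$$\frac{\rho_d'(0)}{3H_0^2}=0.676(-0.22+0.096)+2(0.38)(0.0615)=-0.037,$$

so no real fields produce them. We therefore impose Eq. (2) directly.

Let $r_d$ be the sound horizon at the drag epoch, and define

$$u=\frac{c}{Hr_d},\qquad D(z)=\int_0^z u\,dz',\qquad s=\frac{c}{H_0\sqrt{\Omega_{m0}}\,r_d},\qquad \rho=\frac{\rho_d}{\rho_{m0}}.$$

Here $u=D_H/r_d$ and $D=D_M/r_d$ are the BAO observables. The Friedmann equation becomes

$$u=\frac{s}{\sqrt{\mu+\rho}},\qquad \mu=x^3+\epsilon x^4, \tag{4}$$

where the radiation-to-matter ratio $\epsilon$ is held fixed. The proofs use only that $\mu$ is smooth, positive and increasing.

We call a positive pair $(s,u)$ *admissible* if $\rho=s^2/u^2-\mu$ is non-decreasing, with jumps allowed. Every solution of Eq. (1) is admissible.

### 2.1 Convexity

For $z<z'$ write $\Delta=\mu(z')-\mu(z)>0$. Admissibility means that, for all such pairs,

$$u(z')\le\left[u(z)^{-2}+\Delta\,s^{-2}\right]^{-1/2}. \tag{5}$$

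For any $e>0$, Hölder's inequality with exponents $3$ and $3/2$ gives

$$e^2+\Delta\le\left(u^{-2}+\Delta s^{-2}\right)^{1/3}\left(e^3u+\Delta s\right)^{2/3},$$

with equality at $e=s/u$. The right side of Eq. (5) is therefore the minimum over $e$ of $[e^3u(z)+\Delta s]/(e^2+\Delta)^{3/2}$. Hence admissibility is equivalent to

$$(e^2+\Delta)^{3/2}\,u(z')\le e^3u(z)+\Delta\,s\qquad\text{for all } z<z',\ e>0. \tag{6}$$

These inequalities are linear and homogeneous in $(s,u)$, and $D$ is linear in $u$. This proves the first result.

**Result 1.** *The admissible pairs form a convex cone. So do their predictions for $s$ and for any finite set of values of $D$ and $u$.*

A Gaussian $\chi^2$ is strictly convex in these observables. It therefore has exactly one minimizer on the closure of the cone, and no other local minimum there.

Now fix a constant $\lambda\ge0$ and put $E=\sqrt{\mu+\lambda}$. Choosing $e=E(z)$ in Eq. (6) shows that

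$$u=\frac sE+\frac{W}{E^3},\qquad\text{where } W\equiv E^3u-sE^2\ \text{ is non-increasing}. \tag{7}$$

Although Eq. (7) resembles a first-order expansion about ΛCDM, it is exact for every admissible pair.

### 2.2 The attainable distances

Take redshifts $0=z_0<z_1<\dots<z_N$. Prescribe $s>0$, the values $u_i=u(z_i)>0$, and the values $D_i=D(z_i)$ with $D_0=0$. Define

$$\rho_i=\frac{s^2}{u_i^2}-\mu(z_i),\qquad F_i[f]=s\int_{z_{i-1}}^{z_i}\frac{dz}{\sqrt{\mu+f}}.$$

On the $i$-th interval, $\rho$ lies between two envelopes $f_i^-$ and $f_i^+$. For unrestricted $V$, monotonicity gives

$$\rho_{i-1}\le\rho_i,\qquad f_i^-=\rho_{i-1},\qquad f_i^+=\rho_i. \tag{8a}$$

For $V\ge0$, the monotonicity of both $\rho$ and $\rho/x^6$ gives

$$\begin{gathered}\rho_{i-1}\le\rho_i\le\rho_{i-1}(x_i/x_{i-1})^6,\\ f_i^-=\max\{\rho_{i-1},\ \rho_i(x/x_i)^6\},\qquad f_i^+=\min\{\rho_i,\ \rho_{i-1}(x/x_{i-1})^6\}.\end{gathered} \tag{8b}$$

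Since $F_i$ decreases when its argument increases, in either case

$$F_i[f_i^+]\le D_i-D_{i-1}\le F_i[f_i^-],\qquad i=1,\dots,N. \tag{9}$$

Conversely, suppose that Eqs. (8) and (9) hold. Put $\rho=\rho_i$ at the nodes and $\rho=\tau_if_i^++(1-\tau_i)f_i^-$ between them, with $0\le\tau_i\le1$. This function has the required monotonicity. By continuity, some $\tau_i$ reproduces $D_i-D_{i-1}$.

If all the inequalities are strict, $\rho$ can be chosen smooth. Approximate each envelope, boundedly and pointwise inside its interval, by smooth functions with $f'>0$.

- In case (8a), take them equal to $\rho_j+z-z_j$ near each endpoint $z_j$.
- In case (8b), take them equal to $\rho_j(x/x_j)^3$ there, with $0<d\ln f/d\ln x<6$ throughout. This is possible because the envelopes have logarithmic slopes $0$ and $6$, and the mean slope lies strictly between these values.

For close approximations Eq. (9) remains strict, so the same interpolation gives a smooth $\rho$ with $\rho'>0$. Any non-strict case is a limit of strict ones, obtained by replacing $\rho$ with $\rho+\delta x^3$ and letting $\delta\to0^+$.

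The fields follow by the usual reconstruction [20]. Equation (2) defines $K>0$. Choose $\beta=\beta_0x^3$ small enough that $\frac34\beta^2<K$ on $[0,z_N]$, and set

$$\dot\phi=\sqrt{2K-\tfrac32\beta^2},\qquad V=\rho_d-K.$$

Since $\phi$ is monotonic with non-zero derivative, $V$ is a smooth function of $\phi$. It is positive in case (8b). Equation (1) holds by construction, and Eq. (3) gives the Klein–Gordon equation.

**Result 2.** *Conditions (8) and (9) are necessary and sufficient for the prescribed values to be predictions of the theory, or limits of predictions. When they are strict, a smooth potential reproduces the values exactly.*

The condition $\rho_{i-1}\le\rho_i$ alone is the known energy-condition test [17]. Since $\beta_0=0$ is allowed, the closure of the set of predictions is the same in Lyra's geometry and in general relativity.

## 3. Datasets and constraint method

### BAO data

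We use the five anisotropic galaxy and quasar measurements of DESI DR2 [9] and the Lyα full-shape measurement [10]. They are listed in Table 1, where $r$ is the correlation within a bin. Different bins are treated as independent. The isotropic point at $z=0.295$ is not linear in $(D,u)$ and is treated separately in Section 4.1.

### CMB data

The distance to the drag epoch is $D(1060)=94.304\pm0.028$ [11]. For the densities we use the early-universe constraints of Lemos and Lewis [21], with the covariance given in Ref. [9]:

$$\omega_b=0.02223\pm0.000146,\qquad \omega_m=0.14207\pm0.00122.$$

Their correlation is $-0.527$, and $\omega_m$ includes a 0.06 eV neutrino. We adopt the scaling

$$r_d=147.05\,(\omega_b/0.02236)^{-0.13}(\omega_m/0.1432)^{-0.23}\ \text{Mpc}$$

of Ref. [9], reading its Planck pivot $0.1432$ as the total matter density. Error propagation gives

$$s=53.950\pm0.154,\qquad r_d=147.43\pm0.25\ \text{Mpc}, \tag{10}$$

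with correlation $0.76$. This calibration assumes that $\rho_d$ is negligible before decoupling. We neglect its small correlation with $D(1060)$.

We set $\epsilon=2.8\times10^{-4}$ to represent photons and neutrinos. A 3% change in $\epsilon$ moves $D(1060)$ by $0.012$, less than half its error.

The data vector $y=(D_1,\dots,D_7,u_1,\dots,u_6,s)$ has 14 entries and covariance $C$. The joint statistic is

$$\chi^2=(y_{\rm obs}-y)^TC^{-1}(y_{\rm obs}-y). \tag{11}$$

**Table 1.** Data, and reference functions for $\lambda=2.47$.

| $i$ | $z_i$ | $D_i$ | $u_i$ | $r$ | $E_i^{-1}$ | $E_i^{-3}$ | $I_i$ | $J_i$ |
|---|---|---|---|---|---|---|---|---|
| 0 | 0 | | | | 0.536806 | 0.154687 | 0 | 0 |
| 1 | 0.510 | 13.588 ± 0.167 | 21.863 ± 0.425 | −0.459 | 0.411192 | 0.069524 | 0.241816 | 0.055336 |
| 2 | 0.706 | 17.351 ± 0.177 | 19.455 ± 0.330 | −0.404 | 0.366678 | 0.049301 | 0.317975 | 0.066872 |
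| 3 | 0.934 | 21.576 ± 0.152 | 17.641 ± 0.193 | −0.416 | 0.320952 | 0.033061 | 0.396235 | 0.076134 |
| 4 | 1.321 | 27.601 ± 0.318 | 14.176 ± 0.221 | −0.434 | 0.258359 | 0.017245 | 0.507754 | 0.085504 |
| 5 | 1.484 | 30.512 ± 0.760 | 12.817 ± 0.516 | −0.500 | 0.236972 | 0.013307 | 0.548088 | 0.087978 |
| 6 | 2.330 | 39.32 ± 0.33 | 8.600 ± 0.066 | +0.225 | 0.159252 | 0.004039 | 0.712378 | 0.094422 |
| 7 | 1060 | 94.304 ± 0.028 | | | | | 1.733863 | 0.098438 |

Here $I_i=\int_0^{z_i}E^{-1}dz$ and $J_i=\int_0^{z_i}E^{-3}dz$. Intervals 1 and 6 were integrated by Boole's rule, intervals 2–5 by Simpson's rule, and interval 7 by the binomial series in $\lambda/\mu$. The accuracy is about $10^{-6}$.

### Bounds valid for every potential

Equation (7) lets us use the summation argument of order-restricted inference [22]. Consider any linear combination

$$L(y)=\sum_{i=1}^{7}\xi_iD_i+\sum_{i=1}^{6}\eta_iu_i+\zeta s.$$

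Let $W_{2i}=W(z_i)$, and let $W_{2i-1}$ be the mean of $W$ over $(z_{i-1},z_i)$ with weight $E^{-3}$. By Eq. (7), $W_0\ge W_1\ge\dots\ge W_{13}$, and

$$D_i=sI_i+\sum_{k\le i}(J_k-J_{k-1})W_{2k-1},\qquad u_i=\frac{s}{E_i}+\frac{W_{2i}}{E_i^3}.$$

Starting from $G_0=0$, define

$$G_{2i-1}=G_{2i-2}+(J_i-J_{i-1})\sum_{k\ge i}\xi_k,\qquad G_{2i}=G_{2i-1}+\frac{\eta_i}{E_i^3}, \tag{12}$$

and put

$$A=\sum_i\xi_iI_i+\sum_i\frac{\eta_i}{E_i}+\zeta,\qquad B=G_{13}. \tag{13}$$

Then $L=As+\sum_{j=1}^{13}(G_j-G_{j-1})W_j$. Summation by parts gives the identity

$$L(y)=As+BW_0-\sum_{j=0}^{12}(B-G_j)(W_j-W_{j+1}). \tag{14}$$

If all the margins $B-G_j$ are non-negative, so is the last sum.

Conversely, suppose that $B-G_j<0$ for some $j$. Take $\rho=\lambda-\delta$ on $[0,z_i)$ if $j=2i-1$, or on $[0,z_i]$ if $j=2i$, and $\rho=\lambda$ elsewhere. This is admissible for small $\delta>0$. The sum then equals $(B-G_j)s\delta/2+O(\delta^2)$, which is negative.

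**Result 3.** *The inequality $L(y)\le As+BW_0$ holds for every admissible pair if and only if $G_j\le B$ for all $j$.*

The proof applies to any number of redshifts. We use two choices of $(A,B)$:

$$(A,B)=(0,0):\ \ L(y)\le0;\qquad (A,B)=(E_0^{-1},E_0^{-3}):\ \ L(y)\le u(0). \tag{15}$$

For fixed weights, $L(y_{\rm obs})$ is Gaussian with mean $L(y)$ and a variance $\sigma^2$ determined by $C$. Equation (15) therefore gives confidence limits without a prior on the potential.

Table 2 lists three sets of weights, found by constrained least squares. Those of $L_H$ and $L_s$ depend on the measured values only through the choice of $\lambda$ near the best fit. The inequalities themselves depend only on the signs in Table 3.

**Table 2.** Weights $(\xi_i,\eta_i)$. Starred entries are defined by solving Eq. (13) for the stated $(A,B)$ and are shown rounded. The other weights are exact.

| | $L_\chi$ | $L_H$ | $L_s$ |
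|---|---|---|---|
| $i=1$ | 4.67, −1.63 | 0.430, 0.125 | −0.2481, −0.0724 |
| 2 | −10.69, −6.33 | 0.397, 0.135 | −0.2287, −0.0775 |
| 3 | −6.79, 4.00 | 0.577, 0.261 | −0.3322, −0.1501 |
| 4 | −1.54, 2.40 | 0.133, 0.090 | −0.0763, −0.0515 |
| 5 | 1.08, 0.64 | 0.024, 0.017 | −0.0140, −0.0099 |
| 6 | 4.03, −9.1072\* | 0.098, −0.0942\* | −0.0625, 0.2126\* |
| 7 | 9.24 | 0.125 | 0.8325 |
| $\zeta$ | −11.35534\* | −0.48622\* | −1.00000\* |
| $(A,B)$ | $(0,0)$ | $(E_0^{-1},E_0^{-3})$ | $(0,0)$ |
| $L(y_{\rm obs})$ | 14.808 | 29.641 | 0.293 |
| $\sigma^2$ | 14.812 | 0.02374 | 0.03044 |

**Table 3.** The margins $10^4(B-G_j)$. For $j=0$ the margin is $B\ge0$.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $L_\chi$ | 0 | 1133 | 1672 | 4793 | 4235 | 2913 | 1712 | 1299 | 943 | 858 | 3.2 | 371 |
| $L_H$ | 560 | 473 | 317 | 250 | 161 | 75 | 39 | 24 | 18 | 16 | 1.2 | 5.0 |
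| $L_s$ | 72 | 122 | 108 | 146 | 114 | 164 | 100 | 109 | 90 | 92 | 42 | 33 |

The zero is exact, because $\sum_i\xi_i=0$ for $L_\chi$. An error of $2\times10^{-6}$ in every reference value would move a margin by at most $1.1\times10^{-4}$ for $L_\chi$, and by at most $10^{-5}$ for the other two. No sign would change.

## 4. Best fit and evolutionary behaviour

### 4.1 The best fit over all potentials

Every model has $L_\chi(y)\le0$. The Cauchy–Schwarz inequality then gives

$$L_\chi(y_{\rm obs})\le L_\chi(y_{\rm obs}-y)\le\sigma\sqrt{\chi^2},\qquad\text{so}\qquad \chi^2\ge\frac{14.808^2}{14.812}=14.80.$$

This bound is nearly attained with $V\ge0$. Take $s=54.208$ and $\rho=\lambda=2.47$ for $z\ge z_1$. Below $z_1$ take

$$\rho=\lambda\left[1-\tau+\tau(x/x_1)^6\right],\qquad 0\le\tau\le1.$$

Then $u_i=s/E_i$ and $D_i=sI_i+d$ for $i\ge1$, where $d$ is continuous in $\tau$ and vanishes at $\tau=0$. At $\tau=1$ we have $\rho<0.82$ for $z\le0.255$. On that range $u-s/E>0.12\,s$, so $d>1.6$. Some $\tau$ therefore gives $d=0.307$. By Result 2, smooth positive potentials approach this history's predictions arbitrarily closely.

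Table 4 compares it with ΛCDM at $s=54.182$ and $\rho=2.34$.

**Table 4.** Contributions to $\chi^2$. Totals were computed before rounding.

| | 1 | 2 | 3 | 4 | 5 | 6 | 7 | $s$ | Total |
|---|---|---|---|---|---|---|---|---|---|
| Scalar field | 1.42 | 4.72 | 2.48 | 0.78 | 0.52 | 2.06 | 0.08 | 2.81 | 14.863 |
| ΛCDM | 3.71 | 5.48 | 1.27 | 0.53 | 0.48 | 2.22 | 0.07 | 2.27 | 16.029 |

Thus, with or without the restriction $V\ge0$,

$$14.80\le\inf_{V,\beta}\chi^2\le14.87,\qquad \chi^2_{\min}(\Lambda{\rm CDM})-\inf_{V,\beta}\chi^2\le1.23. \tag{16}$$

The infimum also runs over initial conditions and the matter density.

For the remaining DESI point, $D_V(0.295)/r_d=7.942\pm0.075$ [9], the same ΛCDM model predicts $7.930$. This adds less than $0.03$ to its $\chi^2$ and cannot lower that of any other model. The gain therefore stays below $1.3$ when all seven DESI bins are used. The class fits the 14 measurements acceptably, but none of its members improves significantly on a cosmological constant.

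### 4.2 Hubble constant

Every model has $u(0)\ge L_H(y)$, and the measured value of $L_H$ is $29.641\pm0.154$. At one-sided 95% confidence this gives $u(0)>29.38$, or

$$H_0r_d<1.021\times10^4\ \text{km/s}. \tag{17}$$

For comparison, the least-squares error of $u(0)$ in linearized ΛCDM, where $W$ is constant, is $0.153$. Freeing the entire potential thus enlarges the error by less than one per cent.

We convert to $H_0$ using Eq. (10) and first-order error propagation, including the correlation between $s$ and $r_d$. The upper bound is then measured as $68.60\pm0.33$ km/s/Mpc, so

$$H_0<69.2\ \text{km/s/Mpc}\qquad(95\%). \tag{18}$$

With this calibration, the value $71.15$ of Ref. [7] is excluded at more than $7\sigma$ for every potential and displacement field.

The bound of Ref. [19] uses the CMB alone, which gives $67.49\pm0.58$ km/s/Mpc [21]. Its lower central value makes its 95% limit lower than Eq. (18). Our error is 43% smaller, so our exclusion is the stronger one above about 70 km/s/Mpc.

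For unrestricted $V$ these data give no lower limit on $H_0$. Lowering $\rho_0$ towards $-\mu(0)$ preserves Eqs. (8a) and (9) without changing any measured quantity.

### 4.3 Matter density and deceleration parameter

Since $\Omega_{m0}=u(0)^2/s^2$, any model with $\Omega_{m0}\le\kappa^2$ satisfies $L_H(y)-\kappa s\le0$. The measured value of this combination and its variance are

$$29.641-53.950\,\kappa,\qquad 0.01813+0.154^2(0.4862+\kappa)^2.$$

The value lies $1.66\sigma$ above zero at $\kappa=0.543$. Equation (1) also gives $q_0=-1-\dot H/H^2\ge\frac32\Omega_{m0}-1$. Therefore

$$\Omega_{m0}>0.294,\qquad q_0>-0.56\qquad(95\%). \tag{19}$$

The same statistic excludes the value $\Omega_{m0}=0.2625$ of Ref. [7] at $9.8\sigma$.

Finally, write $L_s=\hat s-s$. The quantity $\hat s$ uses only the acoustic distances, and its measured value is $54.243\pm0.082$. Its weights are those of the linearized ΛCDM estimator of $s$. By Table 3, its expectation cannot exceed the true $s$ for any potential. Hence $s>54.10$ at 95% confidence, or

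$$\omega_mr_d^2<3071\ \text{Mpc}^2, \tag{20}$$

independently of the calibration (10). That calibration places $s$ below $\hat s$ by $1.7\sigma$. This is the matter density deficit discussed in Ref. [11]. Result 3 shows that no potential can make the expected value of $\hat s-s$ positive.

## 5. Concluding remarks

We have constrained scalar field cosmology in Lyra's geometry without choosing a potential or a displacement field. The main findings are as follows.

- The acoustic predictions form a convex cone, even with the matter density free. The optimal prediction is unique.
- Equations (8) and (9) describe the attainable distances exactly, up to limits, both for arbitrary and for non-negative potentials.
- A finite set of signs decides whether a linear bound that is saturated by the reference ΛCDM model holds for all potentials.
- For DESI DR2 and the compressed CMB data, the lowest $\chi^2$ of the class lies between 14.80 and 14.87. The gain over ΛCDM is below 1.3.
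- Every potential obeys $H_0<69.2$ km/s/Mpc, $\Omega_{m0}>0.294$ and $q_0>-0.56$, each at 95% confidence.

Results 1–3 assume flatness, separately conserved matter and radiation, a fixed $\epsilon$, and the signs of the kinetic terms in Eq. (1). The numerical limits also assume the Gaussian likelihood of Section 3 and standard physics before decoupling. Supernovae were not used and may favour a rolling field at low redshift. In any joint fit, however, the data used here contribute at least 14.80 to $\chi^2$.
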